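\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\cH{\mathcal{H}}
\newcommand\cB{\mathcal{B}}
\newcommand\bF{\mathbf{F}}
\newcommand\bb{\mathbf{b}}
\newcommand\fh{\mathfrak{h}}
\newcommand\up{{\uparrow}}
\newcommand\dn{{\downarrow}}
\newcommand\mcup{{\cup}}
\newcommand\mcap{{\cap}}
\newcommand\even{\mathrm{even}}
\newcommand\odd{\mathrm{odd}}
\newcommand\rot{\mathrm{rot}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\grdim}{grdim}
\tikzset{anchorbase/.style={>=stealth,baseline={([yshift=-0.5ex]current bounding box.center)}}}

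\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Annular diagrams and the Jack inner product]{A short proof of the graphical realization of the Jack inner product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Licata, Rosso and Savage showed that the clockwise annular diagrams in the Heisenberg category of a graded Frobenius superalgebra $B$ form a copy of the ring of symmetric functions, and that nesting such diagrams computes the Jack inner product at parameter $\dim B_\even-\dim B_\odd$. We give a short proof of this theorem. A nested pair of permutations evaluates to the supertrace of a two-sided multiplication on a wreath product algebra, and this supertrace is found by counting fixed points. The proof needs no Grothendieck ring, basis theorem or Heisenberg algebra.
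\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be an $\N$-graded symmetric Frobenius superalgebra over an algebraically closed field $\F$ of characteristic zero. Extending work of Khovanov \cite{Kho14} and of Cautis and Licata \cite{CL12}, Rosso and Savage \cite{RS17} attached to $B$ a monoidal category $\cH_B$ of planar diagrams. Its trace $\Tr(\cH_B)$ is an algebra of annular diagrams, with a clockwise part $\Tr(\cH_B)^+$ and a counterclockwise part $\Tr(\cH_B)^-$. Drawing a counterclockwise diagram around a clockwise one, and evaluating the result in the plane, gives a pairing $\langle-,-\rangle_B$.

Suppose that $B_0=\F$ and $B\ne B_0$. The main theorem of Licata, Rosso and Savage \cite[Th.~5.5]{LRS18} states that $\Tr(\cH_B)^\pm$ is isomorphic to the ring $\Sym$ of symmetric functions, in such a way that $\langle-,-\rangle_B$ becomes the Jack inner product
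\begin{equation}\label{eq:jack}
  \langle p_\lambda,p_\mu\rangle_k=\delta_{\lambda,\mu}\,z_\lambda\,k^{\ell(\lambda)},
  \qquad k=\dim B_\even-\dim B_\odd .
\end{equation}
Here $p_\lambda$ is a product of power sums, $\ell(\lambda)$ is the number of parts of $\lambda$, and $z_\lambda$ is the order of the centralizer of a permutation of cycle type $\lambda$.

Their proof starts from the theorem that the Grothendieck ring of $\cH_B$ is a lattice Heisenberg algebra, the main result of \cite{RS17}. It transports this to the trace, compares presentations of the Heisenberg algebra by generating functions, locates the Schur functions by the Giambelli rule, and recovers the pairing through the Stone--von Neumann theorem. Later work also proceeds through Heisenberg relations or basis theorems. Brundan, Savage and Webster \cite{BSW21} reprove the Grothendieck ring theorem using a basis theorem and a categorical comultiplication. Reeks and Savage \cite{ReS20} use that basis theorem to describe the larger trace in which all degrees are allowed. Heisenberg relations between classes of long cycles are proved in \cite{CLLS18} for $B=\F$, and by Gyenge and Logvinenko \cite{GL25} for dg categories.

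We prove the theorem (Theorem~\ref{theo:main}) without any of these results. The argument has three steps.
\begin{itemize}
  \item Every diagram on upward strands is a linear combination of clockwise partial closures of dotted permutations. Each closed strand raises the degree, so permutations span $\Tr(\cH_B)^+$.
  \item The pairing of $u,v\in S_n$ is the supertrace of $a\mapsto uav$ on $B^{\otimes n}\rtimes S_n$.
  \item In this supertrace, $\delta_{\lambda,\mu}z_\lambda$ counts the solutions $w$ of $uwv=w$, and each cycle of $u$ contributes a factor $k$. Keeping track of degrees in the same count shows that the cycle types are linearly independent, even when $k=0$.
\end{itemize}
From \cite{RS17} we take only the category and its action on wreath product modules, both of which are needed to define the pairing.

Several ideas are borrowed. The pairing $(u,v)\mapsto\operatorname{str}(a\mapsto uav)$ is the one in Shklyarov's Riemann--Roch theorem \cite{Shk13}, and its equality with a nested diagram is a form of the Cardy condition; see C\u{a}ld\u{a}raru and Willerton \cite{CW10}. As reported in the introduction of \cite{LRS18}, Cautis and Licata had already used wreath products of $\F[x]/(x^k)$ to obtain a specialized Macdonald pairing. Our first step is modelled on Alexander's theorem that every link is a closed braid, in the form due to Vogel \cite{Vog90}. Its degree zero consequence is known \cite[Lem.~10.2]{RS17}, as is its case of closed diagrams \cite[Prop.~4.12]{LRS18}. The proof we give avoids the usual rules for sliding curls and bubbles.

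Section~\ref{sec:cat} contains the definitions. The first step occupies Section~\ref{sec:standard}, and the other two occupy Section~\ref{sec:form}, where the proof ends. Section~\ref{sec:full} is a supplement. It shows that the same count recovers the identification in \cite[Th.~4.5]{LRS18} of the whole of $\Tr(\cH_B)$ with a Heisenberg algebra.

\section{The Heisenberg category and its trace}\label{sec:cat}

\subsection{Diagrams}

Throughout, the trace map $\tr_B\colon B\to\F$ is even and supersymmetric, of degree $-\delta$ with $\delta>0$. The last condition says that $B\neq B_0$. Fix a homogeneous basis $\cB$ of $B$, with dual basis given by $\tr_B(b_1b_2^\vee)=\delta_{b_1,b_2}$. A homogeneous element $b$ has degree $(|b|,\bar b)\in\Z\times\Z_2$, and \emph{degree zero} means degree $(0,0)$. Let $A_n=B^{\otimes n}\rtimes S_n$, where $S_n$ permutes the factors with the usual signs.

A \emph{word} is a finite sequence of the letters $\up$ and $\dn$, which are written $\mathsf Q_+$ and $\mathsf Q_-$ in \cite{LRS18}. A morphism between words is a linear combination of oriented immersed planar diagrams, read from bottom to top, whose strands carry dots labelled linearly by $B$. Diagrams are taken up to isotopy, with a sign whenever two odd dots exchange heights. We write $fg$ for vertical and $f\otimes g$ for horizontal composition, and we let a word stand for its identity morphism.

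Up to sign, every diagram is a composite of \emph{slices} $X\otimes g\otimes Y$, where $X,Y$ are words and $g$ is one of the following:
\begin{itemize}
  \item a dot $b\colon\up\to\up$, of degree $(|b|,\bar b)$, or the crossing $\sigma\colon\up\up\to\up\up$, of degree zero;
  \item the counterclockwise cup $\eta\colon\varnothing\to\dn\up$ or cap $\varepsilon\colon\dn\up\to\varnothing$, of degrees $(0,0)$ and $(-\delta,0)$;
  \item the clockwise cup $\eta'\colon\varnothing\to\up\dn$ or cap $\varepsilon'\colon\up\dn\to\varnothing$, of degrees $(\delta,0)$ and $(0,0)$.
\end{itemize}
For $f\colon\up X\to\up Y$, let $L(f)=(\varepsilon\otimes Y)(\dn\otimes f)(\eta\otimes X)$ be the result of closing the leftmost strand to the left. Let $t\colon\dn\up\to\up\dn$ and $t'\colon\up\dn\to\dn\up$ be the sideways crossings.

The defining relations are homogeneous, and are as follows. Dots and crossings on $\up^n$ satisfy the relations of $A_n^{\mathrm{op}}$; by rotation, those on $\dn^n$ satisfy the relations of $A_n$. We also have $tt'=1_{\up\dn}$ and
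\begin{gather}
  L(b)=\tr_B(b),\qquad L(\sigma)=0, \label{eq:left}\\
  1_{\dn\up}=t't+\sum_{b\in\cB}(\dn\otimes b^\vee)\,\eta\varepsilon\,(\dn\otimes b). \label{eq:mackey}
\end{gather}
In pictures, \eqref{eq:mackey} and its rotation through a quarter turn are
\begin{equation}\label{eq:turn}
  \begin{tikzpicture}[anchorbase]
    \draw[<-] (0,0)--(0,1.2); \draw[->] (0.5,0)--(0.5,1.2);
  \end{tikzpicture}
  \ =\
  \begin{tikzpicture}[anchorbase]
    \draw[<-] (0,0) .. controls (0.7,0.6) .. (0,1.2);
    \draw[->] (0.6,0) .. controls (-0.1,0.6) .. (0.6,1.2);
  \end{tikzpicture}
  \ +\sum_{b}\
  \begin{tikzpicture}[anchorbase]
    \draw[->] (0,1.3)--(0,1) arc (180:360:0.25)--(0.5,1.3);
    \draw[->] (0.5,-0.1)--(0.5,0.2) arc (0:180:0.25)--(0,-0.1);
    \filldraw[blue] (0.5,1) circle (1.5pt) node[anchor=west,black] {$\scriptstyle b^\vee$};
    \filldraw[blue] (0.5,0.2) circle (1.5pt) node[anchor=west,black] {$\scriptstyle b$};
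  \end{tikzpicture},
  \qquad
  \begin{tikzpicture}[anchorbase]
    \draw[->] (0,0) arc (180:0:0.35);
    \draw[->] (0.7,1.2) arc (360:180:0.35);
  \end{tikzpicture}
  \ =\
  \begin{tikzpicture}[anchorbase]
    \draw[->] (0,0) .. controls (0.1,1.2) and (0.7,1.2) .. (0.8,0);
    \draw[->] (0.8,1.2) .. controls (0.7,0) and (0.1,0) .. (0,1.2);
  \end{tikzpicture}
  \ +\sum_{b}\pm
  \begin{tikzpicture}[anchorbase]
    \draw[->] (0,0)--(0,1.2); \draw[<-] (0.5,0)--(0.5,1.2);
    \filldraw[blue] (0,0.8) circle (1.5pt) node[anchor=east,black] {$\scriptstyle b^\vee$};
    \filldraw[blue] (0.5,0.4) circle (1.5pt) node[anchor=west,black] {$\scriptstyle b$};
  \end{tikzpicture}.
\end{equation}
The signs in the last sum will not matter.

\subsection{Annular diagrams}

The category $\cH_B$ is obtained by adjoining shifts, direct sums and summands, and keeping only morphisms of degree zero. Sums and summands do not change the trace; see \cite[\S3]{BGHL14}. Thus, with
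\[
  R=\F[q,q^{-1},\pi]/(\pi^2-1)
\]
recording the shifts, $\Tr(\cH_B)$ is the $R$-module generated by symbols $[f]$, linear in the degree zero endomorphism $f$ of a word, subject to
\begin{equation}\label{eq:cyclic}
  [gh]=q^s\pi^\tau[hg]
\end{equation}
for $g\colon Y\to X$ of degree $(s,\tau)$ and $h\colon X\to Y$ of degree $(-s,\tau)$. It is an $R$-algebra under $[f][g]=[f\otimes g]$. The subalgebras $\Tr(\cH_B)^+$ and $\Tr(\cH_B)^-$ are spanned by the classes of endomorphisms of the words $\up^n$ and $\dn^n$, respectively.

For a partition $\lambda$ of $n$, let $P_\lambda^\pm\in\Tr(\cH_B)^\pm$ be the class of a permutation of cycle type $\lambda$. By \eqref{eq:cyclic}, the choice of permutation is immaterial. Hence $P^\pm_\lambda P^\pm_\mu=P^\pm_{\lambda\cup\mu}$, and rotation through a half turn gives $(P_\lambda^+)^\rot=P_\lambda^-$.

\subsection{The pairings}\label{subsec:pairing}

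By \cite[\S7, Th.~7.4]{RS17}, there is a degree-preserving linear functor $\bF_0$ from words and diagrams to finite-dimensional graded super vector spaces, with the following description. To compute $\bF_0(X)$, start with the $A_0$-module $\F$ and read $X$ from right to left, inducing from $A_n$ to $A_{n+1}$ at each $\up$ and restricting from $A_n$ to $A_{n-1}$ at each $\dn$. The result is zero if the index ever becomes negative. In particular,
\begin{equation}\label{eq:F0}
  \bF_0(\varnothing)=\F,\qquad \bF_0(X\dn)=0,\qquad \bF_0(\dn^n\up^n)=A_n .
\end{equation}
On the last space, dots and crossings on the downward strands act by left multiplication, and those on the upward strands act by right multiplication (with the Koszul sign). On closed diagrams, $\bF_0$ takes scalar values and vanishes in nonzero degree.

For an endomorphism $f$ of a word, let $\cl(f)$ be the closed diagram obtained by closing all strands to the right. Sliding $g$ around the closure gives $\cl(gh)=(-1)^{\bar g\bar h}\cl(hg)$. So $\cl$ is defined on $\Tr(\cH_B)$ if scalars act through
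\[
  \ev\colon R\to\F,\qquad q\mapsto1,\quad\pi\mapsto-1 .
\]
The pairing of \cite[\S5]{LRS18} is
\[
  \langle x,y\rangle_B=\bF_0(\cl(xy)),\qquad x\in\Tr(\cH_B)^-,\ y\in\Tr(\cH_B)^+ ,
\]
and for $x,y\in\Tr(\cH_B)^+$ one sets $\langle x,y\rangle_B=\langle x^\rot,y\rangle_B$.

On the other side, let $\Sym=R[p_1,p_2,\dotsc]$, with the Jack form \eqref{eq:jack} of \cite[\S VI.10]{Mac95} and with scalars again acting through $\ev$. (The exponent $\ell(\lambda)$ is omitted, by a misprint, in the display in \cite[\S2.4]{LRS18}.)

\section{A standard form for diagrams}\label{sec:standard}

\subsection{Standard morphisms}

Call the words $\up^m\dn^n$ \emph{ordered}. For any ordered word, write $\mcup$ or $\mcap$ for the clockwise cup or cap placed between its upward and its downward strands. A morphism between ordered words is \emph{standard} if it is a linear combination of diagrams
\begin{equation}\label{eq:standard}
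  \mcap^j\,(\alpha\otimes\beta)\,\mcup^i,\qquad i,j\ge0,
\end{equation}
where $\alpha$ is a dotted permutation of the upward strands and $\beta$ is a dotted permutation of the downward strands.

\begin{lem}\label{lem:closed}
Standard morphisms are closed under composition and under $f\mapsto\up\otimes f$. If $W,W'$ are ordered and $f\colon\up W\to\up W'$ is standard, then so is $L(f)$.
\end{lem}

\begin{proof}
Closure under $\up\otimes-$ is clear. Let $f$ be a diagram \eqref{eq:standard}. Placing a cap on top of $f$ preserves its form. So does placing dotted permutations on top, since they slide down past $\mcap^j$.

We show by induction on $j$ that $\mcup f$ is standard. If $j=0$, slide the new cup down past $\alpha\otimes\beta$. Otherwise write $f=\mcap h$, where $h$ has $j-1$ caps. The second identity in \eqref{eq:turn} reads $\mcup\mcap=\mcap\gamma\mcup+\gamma'$, where $\gamma$ crosses the two innermost upward strands and the two innermost downward strands, and $\gamma'$ is a sum of diagrams consisting only of dots. Therefore $\mcup f=\mcap\gamma(\mcup h)+\gamma'h$, which is standard by induction. This proves closure under composition.

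If $f\colon\up W\to\up W'$, its cups and caps do not involve the leftmost position, so $L(f)=\mcap^j(L(\alpha)\otimes\beta)\mcup^i$. If $\alpha$ fixes the leftmost strand, then $L(\alpha)$ is a multiple of a dotted permutation, by \eqref{eq:left}. If it does not, then after sliding dots we may write
\[
  \alpha=\pm(\up\otimes\alpha_1)(\sigma\otimes\up\dotsm\up)(\up\otimes\alpha_2),
\]
and $L(\alpha)=0$ because $L(\sigma)=0$.
\end{proof}

The next lemma is the familiar Mackey decomposition, as in \cite{Kho14}.

\begin{lem}\label{lem:mackey}
For each ordered word $W$, there are finitely many ordered words $W_i$ and homogeneous standard morphisms $c_i\colon W\to\up W_i$ and $c_i'\colon\up W_i\to W$ such that
\begin{equation}\label{eq:resolve}
  1_{\dn W}=\sum_i(\dn\otimes c_i')(\eta\varepsilon\otimes W_i)(\dn\otimes c_i),
\end{equation}
with each summand of degree zero.
\end{lem}

\begin{proof}
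If $W=\dn^n$, take the single term $W_1=\dn W$, $c_1=\mcup$, $c_1'=\mcap$. Then \eqref{eq:resolve} just inserts two zigzags.

To pass from $W$ to $\up W$, apply \eqref{eq:mackey} to the first two letters of $\dn\up W$. The terms with dots already have the required form. In the remaining term $(t'\otimes W)(\up\otimes1_{\dn W})(t\otimes W)$, substitute \eqref{eq:resolve} and use the isotopies
\[
  (\up\otimes\varepsilon)(t\otimes\up)=(\varepsilon\otimes\up)(\dn\otimes\sigma),\qquad
  (t'\otimes\up)(\up\otimes\eta)=(\dn\otimes\sigma)(\eta\otimes\up).
\]
This gives terms of the required form, with $W_i$, $c_i$, $c_i'$ replaced by $\up W_i$, $(\sigma\otimes W_i)(\up\otimes c_i)$, $(\up\otimes c_i')(\sigma\otimes W_i)$.
\end{proof}

\subsection{Arbitrary diagrams}

To each word $X$ we attach a finite family of pairs $\iota\colon W\to X$, $\rho\colon X\to W$, with $W$ ordered and depending on the pair, such that
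\begin{equation}\label{eq:partition}
  1_X=\sum\iota\rho .
\end{equation}
The empty word has the single pair $(1,1)$. Each pair $(\iota,\rho)$ for $X$ gives the pair $(\up\otimes\iota,\up\otimes\rho)$ for $\up X$, and it gives the pairs
\[
  \bigl((\dn\otimes\iota c_i')(\eta\otimes W_i),\ (\varepsilon\otimes W_i)(\dn\otimes c_i\rho)\bigr)
\]
for $\dn X$. Lemma~\ref{lem:mackey} yields \eqref{eq:partition} by induction. The two members of a pair are homogeneous of opposite degrees, and an ordered word has the single pair $(1,1)$.

\begin{prop}\label{prop:standard}
Every morphism between ordered words is standard.
\end{prop}

\begin{proof}
The \emph{entries} of a morphism $f\colon X\to Y$ are the composites $\rho f\iota$, where $\iota$ comes from the family of $X$ and $\rho$ from that of $Y$. Call $f$ \emph{good} if all its entries are standard. A morphism between ordered words is its own only entry, so it suffices to show that every diagram is good. Composites of good morphisms are good, by \eqref{eq:partition} and Lemma~\ref{lem:closed}.

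Let $f$ be a good diagram. By the definition of the families, each entry of $g\otimes f$ has the form shown below, where $h$ is an entry of $f$ and $c,c'$ are among the morphisms of Lemma~\ref{lem:mackey}. (In the last two cases a zigzag has been straightened.)
\[
\begin{array}{c|c|c|c|c|c|c}
  g & 1_\up,\ b,\ \sigma & 1_\dn & \eta & \varepsilon & \eta' & \varepsilon'\\ \hline
  \text{entry} & \pm g\otimes h & L(chc') & L(c(\up\otimes h)) & L((\up\otimes h)c') & ch & hc'
\end{array}
\]
All of these are standard by Lemma~\ref{lem:closed}, so $g\otimes f$ is good. Starting from $1_\varnothing$ and tensoring repeatedly on the left, we find that every slice is good. Hence so is every diagram.
\end{proof}

\begin{cor}\label{cor:zero}
The degree zero endomorphisms of an ordered word are spanned by diagrams $\alpha\otimes\beta$, where $\alpha,\beta$ are dotted permutations with all dots in $B_0$. Their classes, over all ordered words, span $\Tr(\cH_B)$ over $R$.
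\end{cor}

\begin{proof}
If \eqref{eq:standard} is an endomorphism with homogeneous dots, then $i=j$, and its $\Z$-degree is $i\delta$ plus the degrees of the dots. As $\delta>0$, this vanishes only when $i=0$ and all dots lie in $B_0$. For the second claim, let $f$ be a degree zero endomorphism of any word. Then $[f]=\sum[f\iota\rho]$ by \eqref{eq:partition}, and $[f\iota\rho]$ is a multiple of $[\rho f\iota]$ by \eqref{eq:cyclic}.
\end{proof}

\section{The Jack inner product}\label{sec:form}

\subsection{Closures as supertraces}

The \emph{graded trace} of a degree zero endomorphism $\phi$ of a finite-dimensional graded super vector space $V$ is
\[
  \sum_{s,\tau}q^s\pi^\tau\tr(\phi|_{V_{s,\tau}})\in R .
\]
Applying $\ev$ to it gives the supertrace. Call a word \emph{balanced} if it has equally many letters of each kind. For a degree zero endomorphism $f$ of $X$, let $\chi([f])$ be the graded trace of $\bF_0(f)$ if $X$ is balanced, and zero otherwise. No diagram joins a balanced word to an unbalanced one, and graded traces satisfy \eqref{eq:cyclic}. We therefore obtain an $R$-linear map
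\[
  \chi\colon\Tr(\cH_B)\to R .
\]

\begin{lem}\label{lem:cardy}
For all $x\in\Tr(\cH_B)$, we have $\bF_0(\cl(x))=\ev(\chi(x))$.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:zero}, we may take $x=[f]$ with $f$ an endomorphism of $X=\up^m\dn^n$. If $m=n=0$, both sides are the scalar $\bF_0(f)$. If $m\ne n$, then $\chi(x)=0$, and $\cl(f)$ has $\Z$-degree $(m-n)\delta\neq0$, so both sides vanish. If $m=n>0$, then $\cl(f)$ factors through the word $XX$. Both $X$ and $XX$ end in $\dn$, so both sides vanish by \eqref{eq:F0}.
\end{proof}

For a finite-dimensional graded super vector space $V$, let $d_r(V)$ be the graded trace of an $r$-cycle on $V^{\otimes r}$. Choose a homogeneous basis of $V$. The cycle permutes the basis tensors up to sign. It fixes only the lines spanned by the tensors $b^{\otimes r}$, on which it acts by $(-1)^{(r-1)\bar b}$. Thus
\begin{equation}\label{eq:dr}
  d_r(V)=\sum_b(-1)^{(r-1)\bar b}\,\pi^{r\bar b}q^{r|b|},\qquad
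  \ev(d_r(V))=\dim V_\even-\dim V_\odd .
\end{equation}

\begin{prop}\label{prop:count}
For all partitions $\lambda,\mu$,
\[
  \chi(P_\lambda^-P_\mu^+)=\delta_{\lambda,\mu}\,z_\lambda\prod_{i=1}^{\ell(\lambda)}d_{\lambda_i}(B).
\]
\end{prop}

\begin{proof}
Both sides vanish unless $\lambda$ and $\mu$ have the same size $n$. In that case, by Section~\ref{subsec:pairing}, the left side is the graded trace of $a\mapsto uav$ on $A_n=\bigoplus_{w\in S_n}B^{\otimes n}w$, where $u,v$ have cycle types $\lambda,\mu$. This operator is
\[
  \bb w\mapsto u(\bb)\,uwv,\qquad \bb\in B^{\otimes n}.
\]
Only the summands with $uwv=w$, that is, with $u=wv^{-1}w^{-1}$, contribute to the trace. There are $\delta_{\lambda,\mu}z_\lambda$ of them. Each contributes the graded trace of $u$ on $B^{\otimes n}$, which is the product over the cycles of $u$ of the factors $d_{\lambda_i}(B)$.
\end{proof}

\subsection{The isometry}

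\begin{theo}\label{theo:main}
Suppose $B_0=\F$ and $\delta>0$, and let $k=\dim B_\even-\dim B_\odd$. There are isomorphisms of $R$-algebras
\[
  \varphi_B\colon\Tr(\cH_B)^\pm\to\Sym,\qquad P_\lambda^\pm\mapsto p_\lambda,
\]
and $\langle x,y\rangle_B=\langle\varphi_B(x),\varphi_B(y)\rangle_k$ for all $x\in\Tr(\cH_B)^\pm$ and $y\in\Tr(\cH_B)^+$.
\end{theo}

\begin{proof}
Dots in $B_0$ are scalars, so the $P_\lambda^\pm$ span $\Tr(\cH_B)^\pm$ by Corollary~\ref{cor:zero}. By \eqref{eq:dr}, each $d_r(B)$ is a polynomial in $q$ with constant term $1$, and so is not a zero divisor in $R$. By Proposition~\ref{prop:count}, the matrix $\bigl(\chi(P_\lambda^-P_\mu^+)\bigr)$ is therefore diagonal, with no zero divisor on the diagonal. Hence the $P_\lambda^+$ are linearly independent over $R$, and so are the $P_\lambda^-$. Since $P^\pm_\lambda P^\pm_\mu=P^\pm_{\lambda\cup\mu}$, the maps $\varphi_B$ are algebra isomorphisms. Finally, Lemma~\ref{lem:cardy}, Proposition~\ref{prop:count} and \eqref{eq:dr} give
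\[
  \langle P_\lambda^+,P_\mu^+\rangle_B=\langle P_\lambda^-,P_\mu^+\rangle_B
  =\ev\bigl(\chi(P_\lambda^-P_\mu^+)\bigr)=\delta_{\lambda,\mu}\,z_\lambda\,k^{\ell(\lambda)}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:schur}
In \cite{LRS18}, the map $\varphi_B$ is specified by sending the class of a Young idempotent $e_\lambda\in\F S_n$ to the Schur function $s_\lambda$. Our map does the same. Indeed, let $\zeta^\lambda$ be the corresponding irreducible character. Every irreducible character takes the same value on $e_\lambda$ as on $\frac1{n!}\sum_w\zeta^\lambda(w)w$, so these two elements agree modulo commutators. The image of the latter is $\sum_\mu z_\mu^{-1}\zeta^\lambda(\mu)p_\mu=s_\lambda$, by Frobenius's formula \cite[\S I.7]{Mac95}.
\end{rem}

\begin{eg}
For $B=\F[x]/(x^k)$, with $k\ge2$ and $x$ even of degree one, we have $d_r(B)=(1-q^{kr})/(1-q^r)$. So $\chi$ computes a specialization of the Macdonald pairing, whose value at $q=1$ is the Jack pairing. For the cohomology of a two-dimensional torus, $d_r(B)$ becomes $(1-q^r)^2$ at $\pi=-1$. Here $k=0$ and $\langle-,-\rangle_B$ vanishes on all nonempty partitions, but $\chi$ still separates the $P_\lambda^\pm$.
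\end{eg}

\section{The full trace}\label{sec:full}

We now allow the generality of \cite[Th.~4.5]{LRS18}: the superalgebra $B_0$ is semisimple with all simple modules of type $M$, and hence is a product of matrix superalgebras. Choose one primitive even idempotent $e_i$ in each factor, so that $e_iB_0e_j=\delta_{i,j}\F e_i$. Let $P^\pm_{r,i}$ be the class of an $r$-cycle with a dot $e_i$ on every strand. Those of a given sign commute with one another, by \eqref{eq:cyclic}.

The Heisenberg algebra $\fh_B$ is generated over $R$ by two commuting families $p^+_{r,i}$ and $p^-_{r,i}$, $r\ge1$, with
\[
  [p^-_{r,i},p^+_{s,j}]=\delta_{r,s}\,r\,d_r(e_iBe_j).
\]
(In the notation of \cite[\S2.1]{LRS18}, $d_r(V)=\theta_r(\grdim V)$. The bracket is displayed there in the opposite order; ours is the order required by the Fock space action.) It acts on the polynomial ring $S=R[p_{r,i}]$, with $p^+_{r,i}$ acting as multiplication by $p_{r,i}$ and $p^-_{r,i}$ acting as
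\[
  \partial_{r,i}=\sum_j r\,d_r(e_iBe_j)\,\frac{\partial}{\partial p_{r,j}}.
\]
For $x\in S$, write $x^\pm$ and $x(\partial)$ for the results of substituting $P^\pm_{r,i}$ and $\partial_{r,i}$ for the variables. Let $(x,y)\in R$ be the constant term of $x(\partial)y$.

The coefficients of $\partial_{r,i}$ are polynomials in $q$, and at $q=0$ this operator becomes $r\,\partial/\partial p_{r,i}$. By considering the lowest power of $q$ in a linear relation, we see that $(-,-)$ is nondegenerate and that the operators $y\,x(\partial)$, for monomials $x,y$, are linearly independent over $R$. So we may identify $\fh_B$ with the span of these operators.

\begin{theo}
The assignment $P^\pm_{r,i}\mapsto p^\pm_{r,i}$ extends to an isomorphism of $R$-algebras $\Tr(\cH_B)\cong\fh_B$. Moreover, $\langle x^-,y^+\rangle_B=\ev\bigl((x,y)\bigr)$ for $x,y\in S$.
\end{theo}

\begin{proof}
We first show that the products $y^+x^-$ span $\Tr(\cH_B)$. Using matrix units, write $1=\sum_l a_la_l'$ with homogeneous $a_l\in B_0e_{i_l}$ and $a_l'\in e_{i_l}B_0$. Insert this on every strand of a diagram $\alpha\otimes\beta$ from Corollary~\ref{cor:zero}, and move one of the two new dots on each strand around the annulus by \eqref{eq:cyclic}. In each resulting term, every strand carries a dot in $e_iB_0e_j$, where $i,j$ label its two ends. The term vanishes unless the labels are constant along cycles, and it is then a multiple of some $y^+x^-$.

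Next we claim that
\begin{equation}\label{eq:wick}
  \chi(x^-y^+)=(x,y).
\end{equation}
For monomials $x,y$, repeat the proof of Proposition~\ref{prop:count}, with the cycles of $u$ and $v$ now labelled by idempotents. A solution of $uwv=w$ amounts to a length-preserving matching of the cycles of $u$ with those of $v$, together with one of $r$ alignments for each matched pair of $r$-cycles. A pair labelled $i,j$ contributes the graded trace of an $r$-cycle on $(e_iBe_j)^{\otimes r}$. Thus $\chi(x^-y^+)$ is the sum, over all matchings, of $\prod r\,d_r(e_iBe_j)$. This equals $(x,y)$ by the Leibniz rule. The formula for $\langle-,-\rangle_B$ now follows from Lemma~\ref{lem:cardy}.

Let $J$ be the left ideal generated by the $P^-_{r,i}$. By \eqref{eq:F0}, $\chi(J)=0$. The map $S\to\Tr(\cH_B)/J$, $y\mapsto y^++J$, is surjective by the first paragraph, and injective by \eqref{eq:wick} and nondegeneracy. So $\Tr(\cH_B)$ acts on $S$. The element $P^+_{r,i}$ acts as multiplication by $p_{r,i}$, and $P^-_{r,i}$ acts as $\partial_{r,i}$, because for all $x,y\in S$
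\[
  (x,P^-_{r,i}\cdot y)=\chi(x^-P^-_{r,i}\,y^+)=(xp_{r,i},y)=(x,\partial_{r,i}y).
\]
The homomorphism $\Tr(\cH_B)\to\End_R(S)$ therefore sends the spanning elements $y^+x^-$, for monomials $x,y$, to the basis elements $y\,x(\partial)$ of $\fh_B$. Hence it is an isomorphism onto $\fh_B$.
\end{proof}

\begin{rem}
Applying Remark~\ref{rem:schur} to each $e_i$ shows that this is the isomorphism $\varphi_B$ of \cite[Th.~4.5]{LRS18}. That theorem also compares $\Tr(\cH_B)$ with the Grothendieck ring of $\cH_B$. We have neither used nor reproved that comparison.
\end{rem}

\end{document}
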